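\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Inc}{Inc}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}

\title{Log Canonical Thresholds up to Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the asymptotic behavior of log canonical thresholds along invariant chains of ideals. In characteristic zero, the threshold is eventually linear along every chain that is invariant under symmetric groups. It is eventually polynomial along every finitely generated chain of ideals on spaces of tensors that is invariant under general linear groups. The same holds for real log canonical thresholds and their multiplicities. For chains that are only invariant under increasing maps, the threshold is linear up to a bounded error over any field, and the error cannot be removed.
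\end{abstract}

\maketitle

\section{Introduction}

Fix a field $K$ and an integer $c\ge1$, and put
\[
R_n=K[x_{k,j}\mid 1\le k\le c,\ 1\le j\le n].
\]
A chain of ideals $I_n\subseteq R_n$ that is invariant under permutations of the columns, or only under increasing maps of the columns, is determined by finitely many polynomials \cite{Co67,AH07,HS12}. Le, Nagel, Nguyen and R\"omer \cite[Problem 1.1]{LNNR} asked how the invariants of $I_n$ depend on $n$. They proved that the codimension is eventually linear, as was known for graded ideals from \cite{NR17}. Much subsequent work concerns their conjectures on projective dimension and regularity, see \cite{Mur,LN,SS}. We do not address those conjectures here.

There is a parallel theory for spaces of tensors with an action of $\GL_n$, initiated by Draisma \cite{Dr19}. In that setting the dimension is eventually a polynomial in $n$ \cite{BDD}, and singular loci are studied in \cite{CDS}.

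We solve the problem of \cite{LNNR}, in both settings, for the basic numerical measure of singularities. For an ideal $I$ in a polynomial ring, let $c_m(I)$ be the codimension of the set of solutions of $I$ in $\overline K[t]/(t^m)$. Thus $c_1(I)=\codim I$. By Musta\c{t}\u{a} \cite{Mu02}, and by Zhu \cite{Zh} in positive characteristic, the \emph{log canonical threshold} of $I$ is
\begin{equation}\label{eq:lct}
\lct(I)=\inf_{m\ge1}\frac{c_m(I)}{m}.
\end{equation}
For a fixed $m$ the equations of these solutions form a new invariant chain, so the results above apply to $c_m(I_n)$. They do not determine the infimum, because the relevant $m$ may grow rapidly with $n$.

\begin{example}\label{ex:intro}
Let $c=2$ and
\[
I_n=\langle x_{1,j}^2x_{2,j}\mid j\le n\rangle+\langle x_{1,j}x_{2,l}\mid j<l\le n\rangle .
\]
This chain is invariant under increasing maps, and
\[
\lct(I_n)=n-1+2^{-n}
\]
(see Example \ref{ex:proof}). In particular, the infimum in \eqref{eq:lct} can be attained only when $2^n$ divides $m$.
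\end{example}

Our main result shows that full symmetry rules out such behavior, and that in general it affects only a bounded term. The terminology is explained in Section \ref{sec2}.

\begin{thm}\label{main}
Let $(I_n)_{n\ge1}$ be a chain of proper ideals.
\begin{enumerate}[\rm(i)]
\item Suppose that $K$ has characteristic zero and that the chain is $\Sym$-invariant. Then $\lct(I_n)$ is a linear function of $n$ with rational coefficients for $n\gg0$.
\item Suppose that $K$ has characteristic zero and that the ideals $I_n\subseteq K[P(K^n)]$ form a finitely generated $\GL$-invariant chain, where $P$ is a polynomial functor of degree $d$. Then $\lct(I_n)$ is a polynomial in $n$ of degree at most $d$ with rational coefficients for $n\gg0$.
\item Suppose that the chain is $\Inc^i$-invariant, with $K$ arbitrary. Then $\lct(I_n)-an$ is bounded for some $a\in[0,c]$. In characteristic zero, $a$ is rational.
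\end{enumerate}
\end{thm}

Parts (i) and (ii) are uniform. Once $c$ or $P$ is fixed and the degree and the number of variables of the generators are bounded, only finitely many polynomials occur, and one bound on $n$ works for all chains.

To our knowledge, such statements were previously available only through explicit formulas for special families. These include monomial ideals \cite{Ho}, determinantal ideals \cite{Do} and invariant ideals on spaces of matrices \cite{HV}. Part (ii) covers tensors of any order, for which there is no classification of orbits or of invariant ideals.

We obtain (i) and (ii) from more precise results on volumes (Theorems \ref{sym} and \ref{gl}). They show that real log canonical thresholds and their multiplicities are eventually polynomial too. These numbers govern Bayesian model selection \cite{Wa,Li}, and they have been computed one model at a time, for instance in \cite{AW,RG,DGK}.

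The main idea is to find, for each point, a bounded number of columns or a bounded subtensor that controls the size of all equations at that point. We choose it by maximizing a determinant. The remaining coordinates can then be integrated out, which leaves an integral in a fixed number of variables with exponents that are polynomial in $n$. This is a metric counterpart of two structure results for generic points: the product description of symmetric varieties by Draisma, Eggermont and Farooq \cite{DEF}, and Draisma's method of shifting a polynomial functor and eliminating coordinates of top degree \cite{Dr19}. Here the description has to hold at all scales, also near the degenerate loci that those arguments remove.

Section \ref{sec2} collects definitions and the facts on integration that we need. The three parts of Theorem \ref{main} are proved in Sections \ref{sec3}, \ref{sec4} and \ref{sec5}, respectively.

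\section{Preliminaries}\label{sec2}

A chain of ideals $I_n\subseteq R_n$ is \emph{$\Sym$-invariant} if $\sigma(I_m)\subseteq I_n$ for all $m\le n$ and $\sigma\in\Sym(n)$. Here $\sigma$ acts on the second index of the variables. The chain is \emph{$\Inc^i$-invariant} if $\pi(I_m)\subseteq I_n$ for every strictly increasing map $\pi$ with $\pi(m)\le n$ that fixes $1,\dots,i$. By \cite[Theorem 3.1]{HS12}, see also \cite[Section 2]{LNNR}, there is an $r>i$ such that $I_n$ is generated by the images of $I_r$ for all $n\ge r$.

Collect the first $i$ columns in a vector $y=(y_1,\dots,y_b)$, and call the other columns $x_1,x_2,\dots$. After shifting $n$ by $i$, there is a polynomial map $f$ with values in $K^s$ such that, for $n\ge w=r-i$, the ideal $I_n$ is generated by the entries of
\begin{equation}\label{eq:gens}
f(y,x_{j_1},\dots,x_{j_w}),\qquad 1\le j_1<\dots<j_w\le n .
\end{equation}
For a $\Sym$-invariant chain we may use all tuples of distinct indices instead. We allow fixed variables $y$ in that case as well.

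Let $v(x)\in K^N$ be the vector of all monomials of degree at most $\deg f$ in one column $x$. Then
\begin{equation}\label{eq:multi}
f(y,x_1,\dots,x_w)=F_y\bigl(v(x_1)\otimes\dots\otimes v(x_w)\bigr),
\end{equation}
where $F_y$ is a linear map that depends polynomially on $y$.

In characteristic zero, a \emph{polynomial functor} $P$ is a finite direct sum of Schur functors $S_\mu$, and its \emph{degree} is the largest $|\mu|$ that occurs. A \emph{finitely generated $\GL$-invariant chain} is given by polynomials $f_1,\dots,f_s$ on some $P(K^w)$. Its $n$-th member is
\[
I_n=\langle f_l\circ P(\varphi)\mid 1\le l\le s,\ \varphi\in\Hom(K^n,K^w)\rangle\subseteq K[P(K^n)].
\]

The numbers $c_m(I)$ do not change under field extension, and all our chains are defined over finitely generated fields. So in characteristic zero we may take $K=\C$. If the entries of a polynomial map $g$ generate $I\ne0$, then \cite{Mu12}
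\begin{equation}\label{eq:analytic}
\lct(I)=\min_z\ \sup\{u\ge0\mid |g|^{-2u}\text{ is integrable near }z\}.
\end{equation}

We end the section with some auxiliary results. The first is the classical argument behind Auerbach bases.

\begin{lem}\label{maxvol}
Let $\F$ be $\R$ or $\C$. Among finitely many vectors in $\F^N$ one can choose at most $N$ such that every given vector is a linear combination of the chosen ones with coefficients of absolute value at most $1$.
\end{lem}

\begin{proof}
Among the given vectors, choose a basis of their span whose determinant has maximal absolute value. Then apply Cramer's rule.
\end{proof}

From now on, $A\lesssim B$ means $A\le CB$ for a constant $C>0$ that \emph{may depend on $n$} but not on any continuous variable or parameter. We write $A\asymp B$ if $A\lesssim B\lesssim A$.

``Subanalytic'' means globally subanalytic, a class that contains all semialgebraic sets and functions. We use the preparation theorem of Lion and Rolin \cite{LR} in the following form (see \cite[Section 2]{CM}).

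\begin{thm}\label{prep}
Let finitely many positive subanalytic functions on a subanalytic set $A\subseteq\Theta\times\R$ be given. Then $A$ has a finite subanalytic partition such that, for each piece, the nonempty fibers over $\Theta$ are either all points or all open intervals. For a piece of the second kind there is a subanalytic function $\zeta(\tau)$, whose graph is disjoint from the piece, such that each given function lies between two positive constant multiples of $e(\tau)|x-\zeta(\tau)|^r$, for some positive subanalytic function $e$ and some $r\in\Q$.
\end{thm}

\begin{defn}
Let $\Theta$ be a subanalytic set. A \emph{term of degree at most $d$} is a sequence of functions
\[
\Pi_n=\prod_j g_j^{\,r_j(n)}\ \prod_l\bigl(1+|\log h_l|\bigr)^{k_l(n)}
\]
on a subanalytic subset of $\Theta$, extended by zero. Here the products are finite, $g_j$ and $h_l$ are positive subanalytic functions, $r_j,k_l\in\Q[n]$ have degree at most $d$, and $k_l(n)\ge0$ for $n\gg0$.

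A sequence of measurable functions $T_n\colon\Theta\to[0,\infty)$ is \emph{$d$-tame} if there is a finite sum of such terms that is $\asymp T_n$ for all $n\gg0$.
\end{defn}

Tameness is preserved by restriction to subanalytic sets, by pullback along subanalytic maps, by multiplication with a term, and by shifting $n$. The next lemma is a variant, with exponents depending on $n$, of the integration results in \cite{CLR,CM}.

\begin{lem}\label{integrate}
Let $T_n$ be $d$-tame on $\Theta\times\R^p$. Suppose that each function $T_n(\tau,\cdot)$ is bounded and has bounded support. Then $\int T_n(\tau,x)\,dx$ is $d$-tame on $\Theta$.
\end{lem}

\begin{proof}
By Fubini's theorem we may assume that $p=1$. We may also assume that $T_n$ is a single term, supported on a piece of the second kind in Theorem \ref{prep}. The variable $z=|x-\zeta(\tau)|$ then runs through an interval $(\alpha(\tau),\beta(\tau))$, where $0\le\alpha<\beta<\infty$ are subanalytic. Up to a term that depends only on $\tau$, the integral is comparable to
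\[
J_n=\int_\alpha^\beta z^{\sigma(n)-1}L_n(z)\,dz,\qquad
L_n(z)=\prod_{l=1}^q\bigl(1+|\log(e_l(\tau)z^{r_l})|\bigr)^{k_l(n)},
\]
where $\sigma\in\Q[n]$ has degree at most $d$. Since $1+|u+u'|\le(1+|u|)(1+|u'|)$, we have
\begin{equation}\label{eq:slow}
L_n(z)\lesssim L_n(z')\bigl(1+|\log(z/z')|\bigr)^{\sum_l k_l(n)}.
\end{equation}

Where $\beta\le2\alpha$, this gives $J_n\asymp(\beta-\alpha)\beta^{\sigma(n)-1}L_n(\beta)$. Now let $\beta>2\alpha$. The sign of $\sigma(n)$ is constant for $n\gg0$, so there are three cases. In the last two, boundedness of the integrand forces $\alpha>0$.

\emph{Case 1}: $\sigma(n)>0$. Then $J_n\asymp\beta^{\sigma(n)}L_n(\beta)$. The lower bound comes from the interval $(\beta/2,\beta)$ and the upper bound from \eqref{eq:slow}.

\emph{Case 2}: $\sigma(n)<0$. In the same way, $J_n\asymp\alpha^{\sigma(n)}L_n(\alpha)$.

\emph{Case 3}: $\sigma=0$. Substitute $u=\log z$. Each $\ell_l(u)=\log e_l+r_lu$ is affine in $u$. Let $m_l$ be the larger of its absolute values at the two endpoints. Then $|\ell_l|\le m_l$ on the interval. For $0<\delta\le1/2$, the set where $|\ell_l|<\delta m_l$ occupies at most a fraction $4\delta$ of the interval. Taking $\delta=1/(8q+2)$, we get
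\[
J_n\asymp\bigl(1+\log(\beta/\alpha)\bigr)\prod_l(1+m_l)^{k_l(n)}.
\]
The $l$-th factor of the product is comparable to the sum of the values of $(1+|\ell_l|)^{k_l(n)}$ at the two endpoints. So $J_n$ is $d$-tame in every case.
\end{proof}

\begin{defn}
A sequence of functions $V_n(\tau,\eps)$ on $\Theta\times(0,1)$ has \emph{polynomial exponents of degree at most $d$} if there are an integer $n_0$ and a finite list of pairs $(\lambda,\theta)$ of polynomials in $\Q[n]$ of degree at most $d$, such that one of the following holds for each $\tau$.
\begin{enumerate}[\rm(a)]
\item For every $n\ge n_0$, the function $V_n(\tau,\eps)$ vanishes for small $\eps$.
\item There is a pair in the list such that, for every $n\ge n_0$, the quotient
\[
V_n(\tau,\eps)\big/\bigl(\eps^{\lambda(n)}|\log\eps|^{\theta(n)}\bigr)
\]
stays bounded and bounded away from zero as $\eps\to0$.
\end{enumerate}
\end{defn}

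This property passes from $W_n$ to $V_n$ whenever $W_n(\eps/C_n)\lesssim V_n(\eps)\lesssim W_n(C_n\eps)$ for some constants $C_n$.

\begin{lem}\label{exponents}
A $d$-tame sequence on $\Theta\times(0,1)$ has polynomial exponents of degree at most $d$.
\end{lem}

\begin{proof}
Apply Theorem \ref{prep} to each term, with $\eps$ as the last variable. Fix $\tau$ and let $\eps\to0$. Either the term vanishes for small $\eps$, or each of its functions $g_j,h_l$ has the order of $\eps^r$, with $r$ in a finite set that does not depend on $\tau$. In the second case the term has the order of $\eps^{\lambda(n)}|\log\eps|^{\theta(n)}$, with $(\lambda,\theta)$ in a finite list. Choose $n_0$ so large that the difference of any two of the polynomials in the list has constant sign for $n\ge n_0$. Then, for each $\tau$, a single term dominates for all $n\ge n_0$.
\end{proof}

\begin{lem}\label{tolct}
For each $n$, let $I_n$ be a proper ideal of a complex polynomial ring, generated by the entries of a polynomial map $g_n$. Let $\Omega_{n,\rho}$, $\rho>0$, be compact sets such that every point is interior to $\Omega_{n,\rho}$ for $\rho\gg0$. Suppose that
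\[
V_n(\rho,\eps)=\vol\{z\in\Omega_{n,\rho}\mid |g_n(z)|\le\eps\}
\]
has polynomial exponents. Then there is a pair $(\lambda,\theta)$ in the list with $2\lct(I_n)=\lambda(n)$ for all $n\ge n_0$.
\end{lem}

\begin{proof}
Since $I_{n_0}$ is proper, alternative (b) holds for $\rho\gg0$. Choose a pair $(\lambda,\theta)$ that occurs for arbitrarily large $\rho$, and fix $n\ge n_0$. If $I_n=0$, both sides are zero. Otherwise, for these $\rho$, the number $\lambda(n)$ is the supremum of all $u$ such that $|g_n|^{-u}$ is integrable on $\Omega_{n,\rho}$. By \eqref{eq:analytic} and compactness, this supremum is at least $2\lct(I_n)$. Equality holds as soon as the interior of $\Omega_{n,\rho}$ contains a point at which the minimum in \eqref{eq:analytic} is attained.
\end{proof}

\section{Thresholds up to permutations}\label{sec3}

Let $f\colon\R^b\times(\R^c)^w\to\R^s$ be a polynomial map, and let $Y\subset\R^b$ and $\Omega\subset\R^c$ be bounded semialgebraic sets. These data may depend semialgebraically on a parameter $\tau$, as long as the degree of $f$ is bounded. Let $X_n(\eps)$ be the set of all $(y,x_1,\dots,x_n)\in Y\times\Omega^n$ such that
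\[
|f(y,x_{j_1},\dots,x_{j_w})|\le\eps\quad\text{whenever $j_1,\dots,j_w$ are distinct.}
\]

\begin{thm}\label{sym}
The sequence $\vol X_n(\eps)$ has polynomial exponents of degree at most $1$.
\end{thm}

The proof compares $X_n(\eps)$ with a set in which almost all columns vary independently. Use the notation of \eqref{eq:multi} and put $k=wN$. Write a point $a\in\Omega^k$ as $w$ groups $a_{l,1},\dots,a_{l,N}$ of $N$ columns each. Define
\[
B(a)=\Bigl\{x\in\Omega\Bigm| v(x)\in\sum_{j=1}^N[-1,1]\,v(a_{l,j})\ \text{ for }l=1,\dots,w\Bigr\},
\]
and, for $n>k$,
\[
Z_n(\eps)=\{(y,a,x_{k+1},\dots,x_n)\mid (y,a)\in X_k(\eps),\ x_{k+1},\dots,x_n\in B(a)\}.
\]

\begin{lem}\label{sandwich}
One has $X_n(\eps)\subseteq\Sym(n)\cdot Z_n(\eps)$ and $Z_n(\eps)\subseteq X_n(N^w\eps)$.
\end{lem}

\begin{proof}
Take a point of $X_n(\eps)$. Apply Lemma \ref{maxvol} to the vectors $v(x_j)$ to select a group of $N$ columns, adding arbitrary columns if fewer are chosen. Repeat this with the columns that are left, until $w$ disjoint groups have been selected. Move these groups to the front and call them $a$. All remaining columns lie in $B(a)$, which proves the first inclusion.

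Now take a point of $Z_n(\eps)$ and $w$ distinct indices, and suppose that exactly $p$ of them exceed $k$. The other $w-p$ indices meet at most $w-p$ groups. So we can assign to the $p$ large indices $p$ distinct groups that contain none of the other indices. Expand each of the $p$ vectors $v(x_j)$ in terms of its group. By \eqref{eq:multi}, the value of $f$ becomes a combination of $N^p$ values of $f$ at $w$ distinct columns of $a$, with coefficients in $[-1,1]$. Its norm is therefore at most $N^w\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sym}]
The sets $B(a)$ form a semialgebraic family. By Lemma \ref{integrate} with $d=0$, their volume is comparable to a finite sum of terms $\Pi^{(j)}$ that do not depend on $n$. Hence
\[
(\vol B(a))^{n-k}\asymp\sum_j(\Pi^{(j)})^{n-k}
\]
is $1$-tame. Applying Lemma \ref{integrate} again, we see that
\[
\vol Z_n(\eps)=\int_{X_k(\eps)}(\vol B(a))^{n-k}\,dy\,da
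\]
is $1$-tame as a function of $(\tau,\eps)$. By Lemma \ref{sandwich},
\[
\vol Z_n(N^{-w}\eps)\le\vol X_n(\eps)\le n!\,\vol Z_n(\eps).
\]
Now use Lemma \ref{exponents}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Assume that $K=\C$ and identify $\C$ with $\R^2$. Let $Y$ and $\Omega$ be the closed balls of radius $\rho$, and apply Theorem \ref{sym} and Lemma \ref{tolct}. The uniformity claimed in the introduction follows by including the coefficients of $f$ in the parameter $\tau$. The proof allows fixed variables $y$.
\end{proof}

\begin{example}
Consider the naive Bayes model with a fixed number of hidden classes and $n$ observed variables that have the same finite set of states. The class weights $y$ range over a simplex $Y$. The conditional distributions $x_j$ of the $j$-th variable range over a product of simplices $\Omega$. Fix a true parameter whose columns $x_j$ are all equal, and let $I_n$ be generated by the differences between the model probabilities and the true ones. Marginalization shows that these ideals form a $\Sym$-invariant chain.

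The numbers $\lambda(n)$ and $\theta(n)+1$ of Theorem \ref{sym} are the real log canonical threshold of $I_n$ on $Y\times\Omega^n$ and its multiplicity. They determine the learning coefficient of the model \cite{Li}. Both are eventually linear in $n$, for any number of classes and states. Explicit values for two classes and binary variables were found in \cite{RG}.
\end{example}

\section{Thresholds up to linear transformations}\label{sec4}

In this section $\F$ is $\R$ or $\C$. We realize $S_\mu(\F^n)$ inside $(\F^n)^{\otimes|\mu|}$ and give it the induced inner product. For every polynomial functor that occurs, we fix a decomposition $\bigoplus_\mu M_\mu\otimes S_\mu$ and inner products on the multiplicity spaces $M_\mu$. A natural linear map has the form $\bigoplus_\mu L_\mu\otimes\mathrm{id}$, so its adjoint is natural too. Permutations of the basis of $\F^n$ act isometrically, and coordinate projections do not increase norms.

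Write $P_e$ for the part of $P$ of degree $e$. We call $P$ \emph{pure} if $P_0=0$. In general $P=P_0\oplus P^+$ with $P^+$ pure. A \emph{polynomial transformation} $\Phi\colon P\to Q$ is a family of polynomial maps $P(V)\to Q(V)$ of bounded degree that commute with all linear maps $V\to V'$.

\begin{thm}\label{gl}
Let $\Phi\colon P\to Q$ be a polynomial transformation, where $P$ has degree $d$. Let $Y\subset P_0$ be a bounded semialgebraic set and $\rho>0$. Then
\[
V_n(\eps)=\vol\{(y,p)\in Y\times P^+(\F^n)\mid |p|\le\rho,\ |\Phi(y,p)|\le\eps\}
\]
has polynomial exponents of degree at most $d$. Here $\Phi$, $Y$ and $\rho$ may depend semialgebraically on a parameter, with $\Phi$ of bounded degree.
\end{thm}

The statement that we prove by induction treats the transformation itself as a variable. For pure $P$ and $Q$, the polynomial transformations $P\to Q$ form a finite-dimensional vector space $\mathcal M(P,Q)$, as we recall below.

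\begin{prop}\label{pure}
Let $P$ and $Q$ be pure, with $P$ of degree at most $d$. Then
\[
u_n(\Phi,\rho)=\vol\{p\in P(\F^n)\mid |p|\le\rho,\ |\Phi(p)|\le1\}
\]
is $d$-tame on $\mathcal M(P,Q)\times(0,\infty)$.
\end{prop}

We will often use the following observation. For $C\ge1$, the map $C^{-1}\mathrm{id}_V$ shrinks norms in every pure functor by a factor of at least $C$, and it commutes with $\Phi$. Hence
\begin{equation}\label{eq:double}
\vol\{|p|\le C\rho,\ |\Phi(p)|\le C\}\lesssim\vol\{|p|\le\rho,\ |\Phi(p)|\le1\},
\end{equation}
with a constant that depends only on $P$, $C$ and $n$. The same holds without the condition on $|p|$.

Until the end of the proof of Proposition \ref{pure}, let $P$ be pure of degree exactly $d\ge1$. Fix $D\ge\max\{d,\deg Q\}$. Let
\[
E=\bigoplus_{0<|\mu|\le D}M_\mu\otimes S_\mu
\]
be the part of degree at most $D$ of the functor $\bigoplus_{e\ge1}\Sym^e\circ P$. Let $v\colon P\to E$ be the truncation of $p\mapsto(p,p^2,p^3,\dots)$. Its image spans $E$.

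Give the coordinates on $P_e(V)$ \emph{weight} $e$. A polynomial on $P(V)$ of weight at most $D$ without constant term is $\ell\circ v$ for a unique linear form $\ell$ on $E(V)$. Consequently, every $\Phi\in\mathcal M(P,Q)$ is $v$ followed by a unique natural linear map $E\to Q$.

We regard the $\mu$-component of $v(p)$, for $p\in P(V)$, as a linear map
\[
A_\mu(p)\colon M_\mu^*\longrightarrow S_\mu(V).
\]
Then every component of $\Phi(p)$ has the form $A_\mu(p)\xi$, with $\xi$ independent of $p$ and $V$. This also applies to the identity of $P$.

Put $k=\sum_\mu|\mu|\dim M_\mu$, and let $\pi\colon\F^{k+n}\to\F^k$ be the projection onto the first $k$ coordinates.

\begin{lem}\label{anchor}
\begin{enumerate}[\rm(i)]
\item Let $p\in P(\F^{k+n})$. After a permutation of the basis of $\F^{k+n}$, the element $a=P(\pi)p$ satisfies
\begin{equation}\label{eq:dom}
|A_\mu(p)\xi|\lesssim|A_\mu(a)\xi|\qquad\text{for all $\mu$ and all $\xi\in M_\mu^*$}.
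\end{equation}
\item The set $\mathcal U$ of all $a\in P(\F^k)$ for which every $A_\mu(a)$ is injective is Zariski open and nonempty.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The rows of $A_\mu(p)$ are linear forms on $M_\mu^*$, indexed by tuples of $|\mu|$ basis vectors of $\F^{k+n}$. By Lemma \ref{maxvol}, all rows are combinations, with coefficients of absolute value at most $1$, of at most $\dim M_\mu$ of them. For all $\mu$ together, the chosen rows involve at most $k$ basis vectors. Move these to the front. The chosen rows are then rows of $A_\mu(a)$, and \eqref{eq:dom} follows.

(ii) Openness is clear. Since the image of $v$ spans $E$, there are finitely many points $p_j\in P(V_j)$ such that, for each $\mu$, the maps $A_\mu(p_j)$ have no common nonzero kernel vector. As $P$ is pure, the element $p=\sum_jp_j\in P(\bigoplus_jV_j)$ projects to each $p_j$. So every $A_\mu(p)$ is injective. We may assume that $\dim\bigoplus_jV_j\ge k$, and then (i) produces a point of $\mathcal U$.
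\end{proof}

For $a\in\mathcal U$, let $\Psi_a\colon P\to E$ be the polynomial transformation with components
\[
A_\mu(p)\,\bigl(A_\mu(a)^*A_\mu(a)\bigr)^{-1/2}.
\]
It is $v$ followed by a natural automorphism of $E$, and it depends semialgebraically on $a$. The components of $\Psi_a(a)$ are isometric embeddings. Condition \eqref{eq:dom} is equivalent to $|\Psi_a(p)|\lesssim1$.

Decomposing by the degree in $V$, we get
\[
P(\F^k\oplus V)=P(\F^k)\oplus P'(V)\oplus P_d(V),\qquad E(\F^k\oplus V)=E(\F^k)\oplus E'(V).
\]
Here $P'$ and $E'$ are pure, $P'$ has degree less than $d$, and $P_d(V)$ is embedded through the inclusion of $V$. Write $p=a+p'+q$ accordingly. Then
\[
\Psi_a(a+p'+q)=\Psi_a(a)+F_a(p',q)
\]
with $F_a\in\mathcal M(P'\oplus P_d,E')$. Put
\[
z_n(a)=\vol\{(p',q)\in P'(\F^n)\oplus P_d(\F^n)\mid |F_a(p',q)|\le1\}.
\]
The inequality $|F_a(p',q)|\le1$ implies \eqref{eq:dom}. Hence it implies
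\begin{equation}\label{eq:control}
|p|\lesssim|a|\qquad\text{and}\qquad|\Phi(p)|\lesssim|\Phi(a)|\quad\text{for all }\Phi\in\mathcal M(P,Q).
\end{equation}
In particular, $z_n$ is bounded on bounded sets.

\begin{lem}\label{reduce}
One has
\[
u_{k+n}(\Phi,\rho)\asymp\int_{\{a\in\mathcal U\,\mid\,|a|\le\rho,\ |\Phi(a)|\le1\}}z_n(a)\,da .
\]
\end{lem}

\begin{proof}
The set measured by $u_{k+n}$ is stable under permutations of the basis, and its points $p$ satisfy $|a|\le\rho$ and $|\Phi(a)|\le1$ for $a=P(\pi)p$. By Lemma \ref{anchor}, almost every such point can be permuted so that $a\in\mathcal U$ and $|F_a(p',q)|\lesssim1$. Applying \eqref{eq:double} to $F_a$ gives the upper bound for $u_{k+n}$.

Conversely, by \eqref{eq:control}, the integral measures a set on which $|p|\lesssim\rho$ and $|\Phi(p)|\lesssim1$. Applying \eqref{eq:double} to $\Phi$ gives the lower bound.
\end{proof}

We now eliminate the variable $q$. It has weight $d$, so the component of $F_a$ of degree $d$ has the form
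\[
L_aq+H_a(p'),
\]
where $L_a=\bigoplus_{|\mu|=d}L_{a,\mu}\otimes\mathrm{id}$ is a natural linear map. The vector $L_aq$ is the derivative of $\Psi_a$ at $a$ in the direction $q$. Since $v$ has the identity as a component, $L_a$ is injective.

The next lemma is the key step. It says that this single linear map controls the dependence of all of $F_a$ on $q$, uniformly in $a$.

\begin{lem}\label{translate}
Let $a\in\mathcal U$ and $\delta\in P_d(\F^n)$. If $|F_a(p',q)|\le1$ and $|L_a\delta|\le1$, then $|F_a(p',q+\delta)|\lesssim1$.
\end{lem}

\begin{proof}
Every polynomial $f$ of weight at most $D$ on $P(\F^{k+n})$ can be written uniquely as $f=f(0)+\ell\circ\Psi_a$, with $\ell$ a linear form on $E(\F^{k+n})$. Define
\[
\|f\|=\max\{|f(P(\varphi)a)|\ :\ \varphi\in\Hom(\F^k,\F^{k+n}),\ \|\varphi\|\le1\}.
\]
We claim that, uniformly in $a$,
\begin{equation}\label{eq:norms}
\|f\|\asymp|f(0)|+|\ell|.
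\end{equation}
Put $e=\Psi_a(a)$, so that $f(P(\varphi)a)=f(0)+\ell(E(\varphi)e)$. The point $e$ lies in the compact set of all elements of $E(\F^k)$ whose components are isometric embeddings. No such element lies in a proper subfunctor of $E$, because subfunctors have the form $\bigoplus_\mu M'_\mu\otimes S_\mu$. So the vectors $E(\varphi)e$ span $E(\F^{k+n})$, also when $\varphi$ is restricted to the unit ball. Thus
\[
\max_{\|\varphi\|\le1}|f(0)+\ell(E(\varphi)e)|
\]
is a norm on the pairs $(f(0),\ell)$, and it depends continuously on $e$. Compactness proves \eqref{eq:norms}.

Let $\partial$ be the derivative in the direction $\delta$, and let $p=a+p'+q$. By \eqref{eq:norms} and the two hypotheses,
\begin{equation}\label{eq:two}
|f(p)|\lesssim\|f\|\qquad\text{and}\qquad|(\partial f)(a)|=|\ell(L_a\delta)|\lesssim\|f\|
\end{equation}
for all $f$ of weight at most $D$.

Now let $\|\varphi\|\le1$. Let $\psi$ be the endomorphism of $\F^k\oplus\F^n$ that equals $\varphi$ on $\F^k$ and the identity on $\F^n$. Then
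\[
P(\psi)(a+t\delta)=P(\varphi)a+t\delta\qquad\text{for all }t\in\F.
\]
The polynomial $f'=f\circ P(\psi)$ has weight at most $D$, and it equals $f(0)+\ell\circ E(\psi)\circ\Psi_a$. Since $\|\psi\|\le2$, we get $\|f'\|\lesssim\|f\|$ from \eqref{eq:norms}. Applying \eqref{eq:two} to $f'$ yields
\[
|(\partial f)(P(\varphi)a)|=|(\partial f')(a)|\lesssim\|f\|.
\]
This holds for all $\varphi$, so $\|\partial f\|\lesssim\|f\|$.

The derivatives $\partial^jf$ again have weight at most $D$. By Taylor's formula and \eqref{eq:two},
\[
|f(p+\delta)|\le\sum_{j=0}^D\frac{|(\partial^jf)(p)|}{j!}\lesssim\sum_{j=0}^D\|\partial^jf\|\lesssim\|f\|.
\]
Taking $f=\ell\circ\Psi_a$ with $|\ell|=1$, we obtain $|\Psi_a(p+\delta)|\lesssim1$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pure}]
We use induction on the degree of $P$, for all $Q$ at once. If $P=0$, then $u_n=1$. Otherwise keep the notation above, and set
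\[
q_a(p')=-(L_a^*L_a)^{-1}L_a^*H_a(p'),\qquad G_a(p')=F_a(p',q_a(p')).
\]
Then $G_a\in\mathcal M(P',E')$ depends semialgebraically on $a$.

Put $\delta=q-q_a(p')$. The vector $L_a\delta$ is the orthogonal projection of $L_aq+H_a(p')$ onto the image of $L_a$. Therefore $|L_a\delta|\le|F_a(p',q)|$. Lemma \ref{translate} now gives the two implications
\begin{align*}
|F_a(p',q)|\le1\ &\Longrightarrow\ |L_a\delta|\le1\text{ and }|G_a(p')|\lesssim1,\\
|L_a\delta|\le1\text{ and }|G_a(p')|\le1\ &\Longrightarrow\ |F_a(p',q)|\lesssim1.
\end{align*}
The substitution $(p',q)\mapsto(p',\delta)$ preserves volume. So \eqref{eq:double} shows that
\[
z_n(a)\asymp\vol\{\delta\mid|L_a\delta|\le1\}\cdot\vol\{p'\mid|G_a(p')|\le1\}.
\]

The first factor is the volume of an ellipsoid. With $\kappa=\dim_\R\F$, it is comparable to
\[
\prod_{|\mu|=d}\det(L_{a,\mu}^*L_{a,\mu})^{-\kappa\dim S_\mu(\F^n)/2}.
\]
This is a term of degree at most $d$, because $\dim S_\mu(\F^n)$ is a polynomial in $n$ of degree $|\mu|$.

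By \eqref{eq:control}, the inequality $|G_a(p')|\le1$ implies $|p'|\lesssim|a|$. By \eqref{eq:double}, the second factor is thus comparable to $u'_n(G_a,|a|)$, where $u'_n$ is the function of the proposition for the functors $P'$ and $E'$. This function is $(d-1)$-tame by induction. Hence $z_n$ is $d$-tame on $\mathcal U$, and Lemmas \ref{reduce} and \ref{integrate} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gl}]
The component of $\Phi$ in $Q_0$ depends only on $y$. So $\Phi(y,p)=(\Phi^0(y),\Phi^+_y(p))$, where $\Phi^+_y\in\mathcal M(P^+,Q^+)$ depends polynomially on $y$. Put
\[
W_n(\eps)=\int_{\{y\in Y\,\mid\,|\Phi^0(y)|\le\eps\}}u_n(\eps^{-1}\Phi^+_y,\rho)\,dy .
\]
Then $W_n(\eps/2)\le V_n(\eps)\le W_n(\eps)$. By Proposition \ref{pure} and Lemma \ref{integrate}, the sequence $W_n$ is $d$-tame. Now apply Lemma \ref{exponents}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
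Assume that $K=\C$, and let the chain be given by $f_1,\dots,f_s\in\C[P(\C^w)]$. Let $Q(V)$ be the space of polynomial maps $\Hom(V,\C^w)\to\C^s$ of degree at most $D$, where $D$ is large. Then $Q$ is a polynomial functor, and
\[
\Phi(p)=\bigl(\varphi\mapsto(f_1(P(\varphi)p),\dots,f_s(P(\varphi)p))\bigr)
\]
is a polynomial transformation $P\to Q$. Its coordinates on $P(\C^n)$ generate $I_n$. Apply Theorem \ref{gl}, with $Y$ the closed ball of radius $\rho$, and Lemma \ref{tolct}. Including the coefficients of $f_1,\dots,f_s$ among the parameters gives the uniform statement.
\end{proof}

\section{Thresholds up to increasing maps}\label{sec5}

In this section $K$ has arbitrary characteristic, and we may assume that it is algebraically closed. Let $(I_n)$ be a chain of proper ideals with generators \eqref{eq:gens}. Write $O_m=K[t]/(t^m)$, and regard $O_m^c$ as an affine space of dimension $cm$ over $K$.

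\begin{defn}
A \emph{clique of level $m$} is a nonempty set $A\subseteq O_m^c$ for which there is a $y\in O_m^b$ with
\[
f(y,z_1,\dots,z_w)=0\qquad\text{for all }z_1,\dots,z_w\in A.
\]
The $z_j$ need not be distinct. Let $\nu_m$ be the least codimension of the Zariski closure of a clique of level $m$, and put
\[
a=\inf_{m\ge1}\frac{\nu_m}{m}.
\]
\end{defn}

\begin{thm}\label{inc}
One has $a\le c$, and there is a constant $C$ such that
\[
an-C\le\lct(I_n)\le an+b\qquad\text{for all }n\ge w.
\]
\end{thm}

For the proof we read a solution one column at a time and record a state, much as automata are used for Hilbert series in \cite{KLS}. Our states vary in algebraic families, and the point is that these families have dimension $O(m)$, independently of $n$.

Let $(y,x_1,\dots,x_n)$ be a solution of $I_n$ in $O_m$. For $0\le j\le n$ and $1\le l\le w$, let $U_j^l\subseteq(O_m^N)^{\otimes l}$ be the $O_m$-submodule generated by the tensors
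\[
v(x_{j_1})\otimes\dots\otimes v(x_{j_l}),\qquad j_1<\dots<j_l\le j.
\]
Put $U_j^0=O_m$. These modules increase with $j$, and $F_y(U_n^w)=0$ by \eqref{eq:multi}. Define
\begin{align*}
\delta_j&=\sum_{l=1}^w\dim_K(U_j^l/U_{j-1}^l),\\
A_j&=\{z\in O_m^c\mid U_{j-1}^{l-1}\otimes v(z)\subseteq U_j^l\text{ for }l=1,\dots,w\}.
\end{align*}
Then $x_j\in A_j$, and
\begin{equation}\label{eq:total}
\sum_{j=1}^n\delta_j\le m\sum_{l=1}^wN^l .
\end{equation}

\begin{lem}\label{clique}
If $m'=m-w\delta_j$ is positive, then the image of $A_j$ in $O_{m'}^c$ is a clique of level $m'$.
\end{lem}

\begin{proof}
We have $t^{\delta_j}U_j^l\subseteq U_{j-1}^l$ for all $l$. Let $z_1,\dots,z_w\in A_j$. Induction on $l$ gives
\[
t^{l\delta_j}\,v(z_1)\otimes\dots\otimes v(z_l)\in U_{j-1}^l .
\]
Take $l=w$ and apply $F_y$. This shows that $t^{w\delta_j}f(y,z_1,\dots,z_w)=0$ in $O_m^s$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inc}]
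Since all $I_n$ are proper, there are solutions with $m=1$ and $n$ arbitrarily large. By \eqref{eq:total}, some $\delta_j$ is then zero. So Lemma \ref{clique} provides a clique of level $1$, and $a\le\nu_1\le c$.

If $A$ is a clique of level $m$ with associated point $y$, then $\{y\}\times A^n$ consists of solutions of $I_n$. Hence $c_m(I_n)\le bm+n\nu_m$, and the upper bound follows from \eqref{eq:lct}.

For the lower bound, partition the solutions of $I_n$ in $O_m$ into finitely many locally closed sets according to the numbers $\dim_KU_j^l$. On each of them, sending a solution to $(y,(U_j^l)_{j,l})$ is a morphism to the product of $O_m^b$ and some Grassmannians. We bound the dimensions of its image and of its fibers.

For fixed $l$, the chain $0=U_0^l\subseteq\dots\subseteq U_n^l$ refines to a composition series of length at most $mN^l$. Each step of such a series is the choice of a line in the socle of a quotient of $O_m^{N^l}$, and this socle has dimension at most $N^l$. So the composition series of a given length form a family of dimension at most $mN^{2l}$. The image therefore has dimension at most $bm+m\sum_lN^{2l}$.

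Each nonempty fiber lies in $\{y\}\times A_1\times\dots\times A_n$, because the sets $A_j$ depend only on the modules $U_j^l$. By Lemma \ref{clique} and the definition of $a$, we have $\codim A_j\ge a(m-w\delta_j)$. This is trivially true when $m-w\delta_j\le0$. Using \eqref{eq:total}, we conclude that
\[
c_m(I_n)\ge amn-m\Bigl(\sum_{l=1}^wN^{2l}+aw\sum_{l=1}^wN^l\Bigr).
\]
Divide by $m$ and apply \eqref{eq:lct}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
Only the rationality of $a$ remains to be shown. Replace $f$ by the map formed by all permutations of its $w$ column arguments. This does not change the cliques, and the new chain is invariant under all permutations of the columns $x_j$. Its ideals are proper, because a clique of level $1$ exists. By Theorem \ref{inc} the new chain has the same slope $a$. In characteristic zero this slope is rational, by Theorem \ref{main}(i) with fixed variables $y$.
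\end{proof}

For monomial ideals the slope can be made explicit. The threshold of a monomial ideal $J$ is
\begin{equation}\label{eq:howald}
\lct(J)=\min\Bigl\{\sum_k\omega_k\Bigm|\omega\ge0,\ \langle\omega,e\rangle\ge1\text{ for all }x^e\in J\Bigr\}.
\end{equation}
This is Howald's formula \cite{Ho}. It follows in any characteristic from \eqref{eq:lct}, by sorting the solutions according to the orders of their coordinates.

\begin{cor}
Let $(I_n)$ be an $\Inc^i$-invariant chain of proper monomial ideals, generated by $I_r$ with $r>i$. Let $G$ be the set of minimal monomial generators of $I_r$ that involve none of the first $i$ columns. Write $\deg_ku$ for the total degree of a monomial $u$ in the $k$-th row. Then
\[
a=\min\Bigl\{\sum_{k=1}^c\omega_k\Bigm|\omega\in\R^c_{\ge0},\ \sum_{k=1}^c\omega_k\deg_ku\ge1\text{ for all }u\in G\Bigr\}.
\]
\end{cor}

\begin{proof}
Let $J$ be the ideal in $c$ variables that is obtained from $G$ by identifying all columns. By \eqref{eq:howald}, the minimum equals $\lct(J)$. Every clique consists of solutions of $J$, so $a\ge\lct(J)$.

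Conversely, let $\omega$ be a rational minimizer and $m$ a common denominator of its entries. Note that all $\omega_k\le1$. The set of all $z\in O_m^c$ with $t^{m\omega_k}\mid z_k$ for every $k$ is a clique, with $y=0$. Its codimension is $m\sum_k\omega_k$.
\end{proof}

Restricting $\omega$ to $\{0,1\}^c$ gives the covering number $\gamma_i$, which is the slope of the codimension by \cite[Section 3]{LNNR}. Thus the slope of the threshold is a fractional version of that number.

Finally, we show that the bounded error in Theorem \ref{main}(iii) cannot be removed, even for monomial ideals.

\begin{example}\label{ex:proof}
For the chain of Example \ref{ex:intro}, formula \eqref{eq:howald} says that $\lct(I_n)$ is the minimum of $\sum_j(\alpha_j+\beta_j)$ over all $\alpha,\beta\in\R^n_{\ge0}$ with
\[
2\alpha_j+\beta_j\ge1\quad(j\le n),\qquad\alpha_j+\beta_l\ge1\quad(j<l\le n).
\]
The point $\alpha_j=2^{-j}$, $\beta_j=1-2^{1-j}$ is feasible and gives the value $n-1+2^{-n}$.

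For the opposite inequality, multiply $2\alpha_j+\beta_j\ge1$ by $2^{j-n-1}$ for $1\le j\le n$. Multiply $\alpha_{j-1}+\beta_j\ge1$ by $1-2^{j-n-1}$ for $2\le j\le n$. The sum of these inequalities is
\[
\sum_{j=1}^n\alpha_j+2^{-n}\beta_1+\sum_{j=2}^n\beta_j\ge n-1+2^{-n}.
\]
Hence $\lct(I_n)=n-1+2^{-n}$, which is not eventually linear along any arithmetic progression.
\end{example}

\end{document}
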